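\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vspan}{span}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mbar}{\overline{M}}

\title{An elementary proof of the boundary rigidity of projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the rigidity theorem of Borthwick and Kamran: on a connected manifold whose boundary is not totally geodesic, a projective transformation that fixes every boundary point is the identity. Two substitutions in the equation defining projective transformations show that the differential is the identity along a piece of the boundary. The transformation then preserves each geodesic in two families that cross, and so cannot move their points of intersection. The proof uses no Cartan connection, curvature or jet determination theorem.
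\end{abstract}

\section{Introduction}

The boundary rigidity problem for a geometric structure asks whether an automorphism can fix every boundary point and still move the interior. For Riemannian conformal structures it cannot, as Lionheart showed in his work on the anisotropic Calder\'on problem~\cite[Proposition 3.3]{Lionheart}. Borthwick and Kamran~\cite{BK} studied the problem for projective structures, that is, for the unparametrised geodesics of a torsion-free affine connection. They found that the answer depends on the shape of the boundary: a flat half-space has such automorphisms, whereas a flat disk has none.

\begin{defi}
Given a projective structure on a manifold with boundary, the boundary is called \emph{rigid} if every projective transformation fixing it pointwise is the identity.
\end{defi}

In what follows, $\Mbar$ is a smooth manifold of dimension $n\geq 2$ with interior $M$ and boundary $\partial M$. Boundary charts are written $(x^0,x^\mu)=(r,y^\mu)$, with $r\geq 0$ on $\Mbar$ and $r=0$ on $\partial M$. Latin indices run over $0,\dots,n-1$, Greek indices over $1,\dots,n-1$, and repeated indices are summed. If $\Gamma^i_{jk}$ are the Christoffel symbols of a connection in the projective class, the \emph{Thomas invariant} in the chart is
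\begin{equation}\label{Thomas}
\Pi^i_j=\Pi^i_{jk}\,\dd x^k,\qquad
\Pi^i_{jk}=\Gamma^i_{jk}-\frac{1}{n+1}\left(\delta^i_j\Gamma^l_{lk}+\delta^i_k\Gamma^l_{lj}\right).
\end{equation}
Our purpose is to reprove the main result of~\cite{BK}.

\begin{theo}[{\cite[Theorem 1.1]{BK}}]\label{ThmRigidity}
Let a smooth projective structure be given on a connected manifold with boundary $\Mbar$. If $\Pi^0_\nu(p)\notin\vspan(\dd r(p))$ for some point $p\in\partial M$, some boundary chart near $p$ and some $\nu\in\{1,\dots,n-1\}$, then $\partial M$ is rigid.
\end{theo}

The argument of~\cite{BK}, which is the only earlier proof known to us, follows Lionheart's strategy. It extends second-order frame bundles and the normal Cartan connection to manifolds with boundary. Kobayashi's theorem on automorphisms of absolute parallelisms~\cite[Chapter I, Theorem 3.2]{Kobayashi} then shows that a projective transformation is determined by its $2$-jet at a point. Finally, that $2$-jet is computed from a system of equations for its Taylor coefficients.

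We need only the $1$-jet, because we use it along an open piece of the boundary instead of at one point. Its computation (Proposition~\ref{PropFirstOrder}) is a shortened, coordinate-free counterpart of the boundary calculation in~\cite[\S 3]{BK}. The Cartan theory is replaced by Proposition~\ref{PropTwoFamilies}, which relies only on the basic theory of ordinary differential equations and the inverse function theorem. The same proposition, applied to the outside of a ball, carries the conclusion across the interior.

The idea behind Proposition~\ref{PropTwoFamilies} comes from synthetic geometry, where a collineation with two distinct centres is the identity~\cite[Chapter IV]{HP}. Controlling a map through a few families of lines is also a familiar method in web geometry; see~\cite{Prenowitz,MT}. The use of a touching ball is borrowed from the usual proof of Hopf's maximum principle. In a related direction, zeros of projective vector fields at which the flow has identity differential are studied by Cartan methods in~\cite{CM,MN}. None of these results is needed below.

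\section{Projective structures and their geodesics}\label{Preliminaries}

A projective structure on $\Mbar$ is a class of torsion-free connections, smooth up to the boundary, any two of which are related by
$\hat\nabla_XY=\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X$
for some $1$-form $\Upsilon$. Fix a connection $\nabla$ in the class. A diffeomorphism $\phi$ of $\Mbar$ is a \emph{projective transformation} if $\phi^*\nabla$ belongs to the class. This means that there is a $1$-form $\Upsilon$ such that
\begin{equation}\label{ProjectiveEquation}
\nabla_{\phi_*X}(\phi_*Y)=\phi_*\bigl(\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X\bigr)
\end{equation}
for all vector fields $X,Y$.

Such a map takes geodesics to reparametrised geodesics. Indeed, if $\gamma$ is a geodesic, then $c=\phi\circ\gamma$ satisfies $\nabla_{\dot c}\dot c=2\Upsilon(\dot\gamma)\dot c$. Thus $c$ is a geodesic in the parameter $s$ given by $\ddot s=2\Upsilon(\dot\gamma)\dot s$, $s(0)=0$, $\dot s(0)=1$.

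\begin{rema}
In~\cite[\S 2]{BK} the definitions are also phrased in terms of second-order frames. In a chart, the structure is then given by the functions $\Pi^i_{jk}$. Regarding these as Christoffel symbols, an automorphism is a diffeomorphism that pulls them back to symbols whose trace-free part~\eqref{Thomas} is again $\Pi^i_{jk}$. This is Equation~\eqref{ProjectiveEquation} for the local connection with symbols $\Pi^i_{jk}$. We shall use~\eqref{ProjectiveEquation} only near fixed points of $\phi$, so the proof applies to either definition.
\end{rema}

\section{Proof of the rigidity theorem}

Throughout this section, $\phi$ is a projective transformation of $\Mbar$ and $W$ is an open subset of $\partial M$. The theorem rests on two local statements.

\begin{prop}\label{PropFirstOrder}
Suppose that $\phi$ fixes $W$ pointwise, and that there is a vector field $X$ on $W$, tangent to $\partial M$, such that $\nabla_XX$ is nowhere tangent to $\partial M$. Then $\dd\phi_q=\id$ for all $q\in W$.
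\end{prop}

\begin{prop}\label{PropTwoFamilies}
Suppose that $\phi(q)=q$ and $\dd\phi_q=\id$ for all $q\in W$. Then $\phi$ is the identity on a neighbourhood of $W$ in $\Mbar$.
\end{prop}

We first draw the global consequences.

\begin{coro}\label{CoroContinuation}
If $\Mbar$ is connected and $\phi$ is the identity on a non-empty open set, then $\phi=\id$.
\end{coro}

\begin{proof}
Let $U$ be the non-empty open set of points of $M$ near which $\phi$ is the identity. Since $M$ is connected and dense in $\Mbar$, it suffices to show that $U$ is closed in $M$. For this we check that every chart domain $D\cong\R^n$ of $M$ that meets $U$ is contained in $U$.

Place the origin of $D$ in $U$. If $D\not\subset U$, let $q$ be a point of $D\setminus U$ nearest to the origin, and let $B\subset U$ be the open ball of radius $|q|$ about the origin. As $\phi$ fixes $B$ pointwise, it restricts to a projective transformation of the manifold with boundary $M\setminus B$. By continuity, $\phi=\id$ and $\dd\phi=\id$ along the boundary $\partial B$. Proposition~\ref{PropTwoFamilies}, applied to $M\setminus B$, shows that $\phi$ is also the identity near $q$ outside $B$. Hence $q\in U$, a contradiction.
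\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRigidity}]
By~\eqref{Thomas} we have $\Pi^0_{\mu\nu}=\Gamma^0_{\mu\nu}$, so the hypothesis says that the symmetric matrix $(\Gamma^0_{\mu\nu}(p))$ is non-zero. There is therefore a vector field $X=X^\mu\,\partial/\partial y^\mu$ with constant coefficients for which
\[
\dd r(\nabla_XX)=\Gamma^0_{\mu\nu}X^\mu X^\nu
\]
is non-zero at $p$, and hence on a neighbourhood $W$ of $p$ in $\partial M$. If $\phi$ fixes $\partial M$ pointwise, Propositions~\ref{PropFirstOrder} and~\ref{PropTwoFamilies} show that $\phi$ is the identity near $p$. Corollary~\ref{CoroContinuation} then gives $\phi=\id$.
\end{proof}

It remains to prove the two propositions.

\subsection*{The differential along the boundary}

\begin{proof}[Proof of Proposition~\ref{PropFirstOrder}]
Along $W$, set $A=\dd\phi$, $N=\nabla_XX$ and $u=\Upsilon(X)$. The endomorphism $A$ is the identity on $T\partial M$, and $N$ is transverse to $\partial M$, so we must show that $AN=N$.

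Since $X$ is tangent to $W$, the derivative $\nabla_X$ involves only values along $W$, where $\phi_*X=X$ and $\phi_*Y=AY$. Equation~\eqref{ProjectiveEquation} thus gives
\begin{equation}\label{AlongBoundary}
\nabla_X(AY)=A\bigl(\nabla_XY+uY+\Upsilon(Y)X\bigr)
\end{equation}
for every section $Y$ of $T\Mbar|_W$. Taking $Y=X$, we find
\begin{equation}\label{Shear}
AN=N-2uX.
\end{equation}
In particular, $A$ acts as the identity modulo $T\partial M$. Now take $Y=N$ in~\eqref{AlongBoundary}, insert~\eqref{Shear} on the left, and discard tangential terms:
\[
\nabla_XN-2uN\equiv\nabla_XN+uN \pmod{T\partial M}.
\]
As $N$ is transverse, $u=0$, and~\eqref{Shear} becomes $AN=N$.
\end{proof}

\subsection*{Two families of geodesics}

\begin{proof}[Proof of Proposition~\ref{PropTwoFamilies}]
Take a boundary chart centred at a point $p\in W$, with its boundary part in $W$, and extend the Christoffel symbols smoothly across $r=0$. For $v\in\R^n$ with $v^0>0$, let $t\mapsto E(t,z)$ be the geodesic leaving the boundary point $(0,z)$ with velocity $v$. The differential of $E$ at the origin sends $\partial/\partial t$ to $v$ and $\partial/\partial z^\mu$ to $\partial/\partial y^\mu$, so it is invertible. Hence $(t,z)$ are coordinates near $p$. Since $\partial r/\partial t>0$ near $p$, the side $r\geq 0$ is given by $t\geq 0$. Write $\pi_v$ for the map $z$. Its level curves are the geodesics just constructed, and
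\[
\ker(\dd\pi_v)_p=\R v.
\]

Choose a box $Q=\{0\leq t<\varepsilon,\ |z|<\varepsilon\}$ with compact closure in this coordinate domain, and a smaller such box $Q'$ with $\phi(Q')\subset Q$. Let $\gamma$ be a level curve of $\pi_v$ in $Q'$. Then $\phi\circ\gamma$ is a reparametrised geodesic that stays in $Q$. By hypothesis, it has the same initial point and velocity as $\gamma$. By uniqueness of geodesics it runs along the same level curve, so that
\[
\pi_v\circ\phi=\pi_v\quad\text{on } Q'.
\]

As $n\geq 2$, we can do this for two linearly independent vectors $v,w$ with $v^0,w^0>0$. The differential at $p$ of the map $F=(\pi_v,\pi_w)$ has kernel $\R v\cap\R w=\{0\}$, so $F$ is injective near $p$. Since $F\circ\phi=F$ near $p$ and $\phi(p)=p$, it follows that $\phi$ is the identity near $p$.
\end{proof}

\begin{rema}
The proof uses only that $\phi$ fixes a neighbourhood of $p$ in $\partial M$. No assumption on the rest of the boundary is needed.
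\end{rema}

\section{Examples}

Two flat examples show the role of the hypotheses in the two propositions.

\begin{exam}
On the half-space $\{r\geq 0\}\subset\R^n$, the linear maps
\[
(r,y)\longmapsto(\lambda r,\ y+rb),\qquad \lambda>0,\quad b\in\R^{n-1},
\]
are projective and fix the boundary pointwise; compare~\cite[Example 4.1]{BK}. The transversality of $\nabla_XX$ therefore cannot be dropped from Proposition~\ref{PropFirstOrder}. In its proof, the substitution $Y=X$ excludes the stretch $\lambda$, and the substitution $Y=N$ excludes the remaining shear.
\end{exam}

\begin{rema}
The expansion in~\cite[Equation (3.1)]{BK} starts from the normalisation $\partial\phi^0/\partial r=1$ on the boundary, attributed there to a rescaling of $r$. This derivative, equal to $\lambda$ in the example, is the eigenvalue of $\dd\phi$ on $T\Mbar/T\partial M$, so no change of chart can alter it. Equation~\eqref{Shear} shows that the normalisation does hold near $p$ under the hypothesis of Theorem~\ref{ThmRigidity}.
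\end{rema}

\begin{exam}
View the closed hemisphere as the set of rays in $\{\xi^0\geq 0\}\subset\R^{n+1}$. The linear map that replaces $\xi^n$ by $\xi^n+\xi^0$, leaving the other coordinates unchanged, induces a projective transformation fixing the boundary pointwise. In the affine chart $\xi^n=1$ it reads
\[
(r,y)\longmapsto\frac{(r,y)}{1+r}.
\]
Its differential at the origin is the identity, although the map is not the identity near the origin. Thus the open set $W$ in Proposition~\ref{PropTwoFamilies} cannot be replaced by a single point.
\end{exam}

\end{document}
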